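\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{corB}{Corollary~B}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ppb}{\overline{\mathfrak{p}}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bfg}{\boldsymbol{g}}
\newcommand{\bfh}{\boldsymbol{h}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\sing}{sing}
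\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title[On the Castella--Hsieh criterion]{On the Castella--Hsieh criterion for generalized Kato classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G05; Secondary 11G40, 11R23}
\keywords{Elliptic curves, generalized Kato classes, Selmer complexes}

\begin{abstract}
We give a short proof of the theorem of Castella--Hsieh that a generalized Kato class of an elliptic curve over $\Q$ is a non-zero Selmer class exactly when the strict Selmer group is a line. The arithmetic inputs are still the reciprocity law for diagonal cycles and the anticyclotomic main conjecture. The new point is that they reduce the theorem to finding the order of one element in a module $M\oplus M$ over a discrete valuation ring. No $p$-adic height is computed, and no second main conjecture is needed.
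\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivating question}

For an elliptic curve $E/\Q$ of root number $-1$, a single class detects whether the $p$-adic Selmer group $\Sel(\Q,V_pE)$ is a line. Kolyvagin \cite{Kol} showed that it is one when a suitable Heegner point has infinite order, and Skinner \cite{Ski} proved a converse under additional hypotheses. Darmon--Rotger \cite{DR16} proposed that their generalized Kato classes should do the same in rank $2$, and Castella--Hsieh \cite{CH} proved a theorem of this kind.

We know of two proofs. Both start from a class $z$, defined over the anticyclotomic $\Z_p$-extension of an imaginary quadratic field, which specializes to the generalized Kato class. Both use two facts about the anticyclotomic $p$-adic $L$-function of $E$: its square root is the singular part of $z$ at $p$, and it generates the characteristic ideal of a Selmer module $X$.

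From there, Castella--Hsieh compute the derived $p$-adic heights \cite{How} of the generalized Kato class. This takes a Rubin-type formula and Perrin-Riou's theory for Lubin--Tate groups, and the conclusion also uses the $p$-parity theorem. Castella \cite{Cas23}, adapting his method for CM curves \cite{Cas22}, later avoided heights by passing to a second main conjecture, for a Selmer group of rank one attached to a triple product. He obtains it from the first through a decomposition of Selmer groups and an equivalence studied in \cite{ACR}, and then descends by a control theorem and global duality. This suggests:

\begin{question}
Can the non-vanishing of the generalized Kato class be read off directly from the module $X$?
\end{question}

We show that it can. The passage from the two facts above to the theorem becomes a few lines of module theory (Proposition~\ref{prop:criterion}), once one has observed that $X\simeq M\oplus M$.

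\subsection{The classes of Darmon--Rotger}\label{subsec:setting}

Write $N$ for the conductor of $E$ and $f$ for its newform, and let $p$ be an odd prime at which $E$ is good and ordinary. Choose an imaginary quadratic field $K$, with discriminant $D_K$ prime to $N$, in which $p=\pp\ppb$ splits. Choose also a ring class character $\chi$ of $K$, of conductor prime to $Np$, such that $\alpha:=\chi(\ppb)\neq\pm1$. Put $\beta=\chi(\pp)=\alpha^{-1}$.

The theta series $g$ of $\chi$ has two $p$-stabilizations $g_\alpha,g_\beta$, indexed by their $U_p$-eigenvalues. Likewise the theta series $h$ of $\chi^{-1}$ has $h_{\alpha^{-1}},h_{\beta^{-1}}$. For each of the four pairs, the $p$-adic family of diagonal cycles \cite{DR17,DR22} specializes in weights $(2,1,1)$ to a class in $\rH^1(\Q,V_pE\otimes V_g\otimes V_h)$. The trivial representation occurs once in
\[
V_g\otimes V_h\simeq\Ind_K^\Q\mathbf 1\oplus\Ind_K^\Q\chi^2,
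\]
and projecting onto it gives the \emph{generalized Kato classes}
\[
\kappa_{\alpha,\alpha^{-1}},\ \kappa_{\alpha,\beta^{-1}},\ \kappa_{\beta,\alpha^{-1}},\ \kappa_{\beta,\beta^{-1}}\in\rH^1(\Q,V),\qquad V:=V_pE\otimes_{\Q_p}L.
\]
Here $L$ is a sufficiently large finite extension of $\Q_p$. The construction involves a choice of test vectors, and as in \cite{CH} we take those of \cite{Hsi}.

Let $E^K$ be the quadratic twist of $E$ by $K$. When $L(E^K,1)\,L(E/K,\chi^2,1)\neq0$, the four classes are expected to span a non-zero subspace of $\Sel(\Q,V)$ exactly when that group has dimension $2$; see \cite[Conj.~3.2]{DR16}.

\subsection{Main results}

Let $N^-$ be the largest divisor of $N$ all of whose prime factors are inert in $K$. Let $\Sel_{\rm str}(\Q,V)$ be the kernel on $\Sel(\Q,V)$ of the localization $\loc_p$, or equivalently of the formal group logarithm.

\begin{thmA}[Castella--Hsieh]
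Suppose that $L(E^K,1)\,L(E/K,\chi^2,1)\neq0$, that $N^-$ is square-free, and that the $G_\Q$-module $E[p]$ is irreducible and ramified at each prime factor of $N^-$. Then $\kappa_{\alpha,\beta^{-1}}$ and $\kappa_{\beta,\alpha^{-1}}$ vanish, and the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\kappa_{\alpha,\alpha^{-1}}$ is non-zero and lies in $\Sel(\Q,V)$;
\item[(ii)] $\dim_L\Sel_{\rm str}(\Q,V)=1$;
\item[(iii)] $\dim_L\Sel(\Q,V)=2$, and $\loc_p$ is non-zero on $\Sel(\Q,V)$.
\end{itemize}
When they hold, each of $\kappa_{\alpha,\alpha^{-1}}$ and $\kappa_{\beta,\beta^{-1}}$ spans $\Sel_{\rm str}(\Q,V)$.
\end{thmA}

This is \cite[Thm.~A]{CH}, with (iii) and the last assertion made explicit. A rational point of infinite order has non-zero logarithm, so we also recover \cite[Cor.~B]{CH}.

\begin{corB}
Suppose in addition that $E(\Q)$ has rank $2$ and that $\Sha(E/\Q)[p^\infty]$ is finite. Then $\Sel_{\rm str}(\Q,V)$ is a line, spanned by either of $\kappa_{\alpha,\alpha^{-1}}$ and $\kappa_{\beta,\beta^{-1}}$.
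\end{corB}

\begin{rem}
The height computation in \cite{CH} also expresses $\kappa_{\alpha,\alpha^{-1}}$ in terms of a derived regulator. That formula is not part of Theorem~A, and we do not reprove it.
\end{rem}

\subsection{Outline of the proof}

We localize the anticyclotomic Iwasawa algebra at its augmentation ideal. The result is a discrete valuation ring $R$ with uniformizer $T$, and $X$ becomes an $R$-module of finite length with $\dim X/TX=\dim\Sel(K,V)$.

\begin{itemize}
\item\emph{Step 1: A criterion inside $X$.}
\end{itemize}

Self-duality gives $X\simeq M\oplus M$. Let $\rho$ be the length of $M$, and suppose that $\rho>0$. The singular quotient of the local cohomology at $\pp$ is free on one generator $e$, and the obstruction to lifting $e$ to a global class is an element $\xi\in X$. If a global class $z$ has singular part $T^\rho e$, then
\[
z\not\equiv0\bmod T\quad\Longleftrightarrow\quad T^{\rho-1}\xi\neq0\quad\Longleftrightarrow\quad\text{$M$ is cyclic and $\xi\notin TX$}.
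\]
The two conditions on the right are the two halves of (iii). This step is carried out in \S\ref{sec:selmer}.

\begin{itemize}
\item\emph{Step 2: Diagonal cycles supply such a class.}
\end{itemize}

This step, in \S\ref{sec:cycles}, is common to all three proofs. It combines the reciprocity law for diagonal cycles, Hsieh's interpolation formula and the main conjecture. Since only orders of vanishing matter, no constant needs to be evaluated. The Selmer group of the twist of $E$ by $\chi^2$ plays no role.

\smallskip

No result of \cite{CH} or \cite{Cas23} is used, but several ideas are borrowed. The two families in \S\ref{subsec:CM} and their local analysis at $p$ come from \cite{CH}, as does the reason why the two mixed classes vanish. Treating the problem as one of divisibility by $T$, to be settled by a main conjecture and global duality, is Castella's idea. The decomposition $M\oplus M$ is due to Nekov\'a\v{r} \cite[\S10.7]{Nek}; we include a proof in the spirit of the organizing matrices of Mazur--Rubin \cite{MR}. Our contribution is the criterion of Step~1.

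\section{Anticyclotomic Selmer complexes}\label{sec:selmer}

In this section we prove the non-vanishing criterion. Only local and global duality are used.

\subsection{Notation and definitions}\label{subsec:notation}

Fix an isomorphism $\mathbf C\simeq\overline\Q_p$ inducing $\pp$, so that $G_{\Q_p}=G_{K_\pp}$. There is an exact sequence of $G_{\Q_p}$-modules
\[
0\to V^+\to V\to V^-\to0,
\]
in which $V^-$ is unramified and arithmetic Frobenius acts on it by the unit root $\alpha_p$ of $x^2-a_p(E)x+p$. The complex absolute value of $\alpha_p$ is $\sqrt p$. Local duality and the Euler characteristic formula give
\begin{equation}\label{eq:local}
\rH^0(\Q_p,V^\pm)=\rH^2(\Q_p,V^\pm)=0,\qquad\RG(K_v,V)=0\quad\text{for finite }v\nmid p.
\end{equation}
The spaces $\rH^1(\Q_p,V^\pm)$ are mutually dual lines. The line $\rH^1(\Q_p,V^+)\subset\rH^1(\Q_p,V)$ is spanned by the Kummer image of $E(\Q_p)$, and the quotient by it is $\rH^1(\Q_p,V^-)$.

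Let $\Gamma$ be the Galois group of the anticyclotomic $\Z_p$-extension of $K$, and put
\[
\Lambda=\mathcal O_L[[\Gamma]]=\mathcal O_L[[T]],\qquad R=\Lambda_{(T)},
\]
where $1+T$ is a topological generator of $\Gamma$. The residue field of $R$ is $L$. Let $\Psi:G_K\to\Gamma\subset R^\times$ be the tautological character. Writing $\Ind$ for induction from $G_K$ to $G_\Q$, set
\[
W=V\otimes_L\Ind\Psi,\qquad W^\pm=V^\pm\otimes_L\Ind\Psi=(V^\pm\otimes\Psi)\oplus(V^\pm\otimes\Psi^{-1}).
\]
The Galois cohomology of such a module means the continuous cohomology of a stable $\Lambda$-lattice, tensored with $R$. For the groups used below it is computed by a perfect complex, compatibly with reduction modulo $T$. Shapiro's lemma identifies the cohomology of $W/TW$ over $\Q$ with that of $V$ over $K$.

By \eqref{eq:local} and Nakayama's lemma, $\RG(\Q_\ell,W)=0$ for all primes $\ell\neq p$. For the same reason the two summands of
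\[
\rH^1(\Q_p,W^-)=\rH^1(\Q_p,V^-\otimes\Psi)\oplus\rH^1(\Q_p,V^-\otimes\Psi^{-1})
\]
are free of rank one over $R$, with reductions $\rH^1(K_\pp,V^-)$ and $\rH^1(K_{\ppb},V^-)$. Fix a basis $e$ of the first summand.

Let $\Sigma$ consist of $\infty$ and the primes dividing $pND_K$ or the conductor of $\chi$. Let $G_\Sigma$ be the Galois group of the maximal extension of $\Q$ unramified outside $\Sigma$. Define
\[
C=\mathrm{Cone}\bigl(\RG(G_\Sigma,W)\to\RG(\Q_p,W^-)\bigr)[-1],\qquad X=\rH^2(C).
\]
By construction there is an exact sequence
\begin{equation}\label{eq:sequence}
0\to\rH^1(C)\to\rH^1(G_\Sigma,W)\xrightarrow{\ \sing\ }\rH^1(\Q_p,W^-)\xrightarrow{\ \partial\ }X,
\end{equation}
and we put $\xi=\partial(e)$. The complex $C_0=C\otimes^{\mathbf L}_RL$ is given by the same recipe applied to $W/TW$. Hence $\rH^i(C_0)=0$ for $i\leq0$, and $\rH^1(C_0)=\Sel(K,V)$.

\subsection{Self-duality}

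The representation $\Ind\Psi$ has a basis on which $G_K$ acts by $\Psi$ and $\Psi^{-1}$, and whose two vectors are exchanged by a complex conjugation. It therefore preserves the quadratic form $xy$. Tensoring with the Weil pairing gives a perfect alternating $G_\Q$-equivariant pairing $W\times W\to R(1)$, for which $W^+$ is its own orthogonal complement. Global duality then takes the following form.

\begin{thm}[Poitou--Tate, Nekov\'a\v{r}]\label{thm:duality}
Cup product defines a skew-symmetric morphism $C\otimes^{\mathbf L}_RC\to R[-3]$ in the derived category, and its adjoint $C\to\mathrm{RHom}_R(C,R)[-3]$ is an isomorphism.
\end{thm}

\begin{proof}
See \cite[Thm.~6.3.4 and \S\S6.6--6.7]{Nek}. We apply these to the natural $\Lambda$-lattice in $W$, with the local condition given by $W^+$ at $p$ and the zero condition at the other primes in $\Sigma$. After tensoring with $R$ the local complexes away from $p$ are acyclic, so the Selmer complex becomes $C$ and the error terms in the duality vanish.
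\end{proof}

\begin{lem}\label{lem:square}
We have $X/TX=\rH^2(C_0)$, and this space has the same dimension as $\Sel(K,V)$. If $X$ has finite length, then $\sing$ is injective and $X\simeq M\oplus M$ for some $R$-module $M$.
\end{lem}

\begin{proof}
Represent $C$ by a minimal complex $P$ of finite free modules, that is, one whose differential $d$ vanishes modulo $T$. Then $P^i/TP^i=\rH^i(C_0)$. By Theorem~\ref{thm:duality}, $P^i$ and $P^{3-i}$ have the same rank. Thus $P=[P^1\to P^2]$ with both terms of rank $\dim_L\Sel(K,V)$, which proves the first assertion.

The cup product is represented by a map of complexes $b:P\otimes P\to R[-3]$. As $2$ is invertible, we may replace $b$ by its skew-symmetrization, so that $b(u,x)=-b(x,u)$ for $x\in P^1$ and $u\in P^2$. A quasi-isomorphism of minimal complexes is an isomorphism, so $b$ identifies $P^2$ with the dual of $P^1$. For $x,y\in P^1$, the map $b$ kills $d(x\otimes y)=dx\otimes y-x\otimes dy$, whence
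\[
b(x,dy)=b(dx,y)=-b(y,dx).
\]
So $d$ is given by an alternating matrix. In a suitable basis it is a direct sum of a zero matrix and of blocks $\left(\begin{smallmatrix}0&T^a\\-T^a&0\end{smallmatrix}\right)$. If $X=\operatorname{coker}d$ has finite length, the zero matrix is absent. Then $\rH^1(C)=\ker d=0$, and $X$ is a direct sum of modules $(R/T^a)^2$.
\end{proof}

\subsection{Abstract non-vanishing criterion}

\begin{lem}\label{lem:xi}
The element $\xi$ lies in $TX$ if and only if $\loc_\pp$ vanishes on $\Sel(K,V)$.
\end{lem}

\begin{proof}
The reduction of $e$ is a vector $(e_0,0)\in\rH^1(K_\pp,V^-)\oplus\rH^1(K_{\ppb},V^-)$ with $e_0\neq0$. By the analogue of \eqref{eq:sequence} for $C_0$, the image of $\xi$ in $X/TX=\rH^2(C_0)$ is zero exactly when $(e_0,0)$ comes from a global class. By the Poitou--Tate sequence, this happens exactly when $(e_0,0)$ is orthogonal to the localization of $\Sel(K,V)$. Finally, $e_0$ pairs non-trivially with the line $\rH^1(K_\pp,V^+)$.
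\end{proof}

\begin{prop}\label{prop:criterion}
Let $z\in\rH^1(G_\Sigma,W)$ satisfy
\begin{equation}\label{eq:hyp}
\sing(z)=\theta e\qquad\text{with}\qquad 2\ord_T\theta=\length_RX<\infty,
\end{equation}
and let $z_0\in\rH^1(K,V)$ be its reduction modulo $T$. Then $z_0$ is a non-zero element of $\Sel(K,V)$ if and only if $\Sel(K,V)$ has dimension $2$ and $\loc_\pp$ is non-zero on it.
\end{prop}

\begin{proof}
Write $X=M\oplus M$ by Lemma~\ref{lem:square}, so that $M$ has length $\rho:=\ord_T\theta$. If $\rho=0$, then $\Sel(K,V)=0$ and both conditions fail.

Suppose that $\rho>0$. Then $\sing(z)$ vanishes modulo $T$, so $z_0\in\Sel(K,V)$. The class $z_0$ is zero exactly when $z$ is divisible by $T$ in $\rH^1(G_\Sigma,W)$. Since $\sing$ is injective and its target is free, this is the case exactly when $T^{\rho-1}e$ lies in the image of $\sing$. By \eqref{eq:sequence},
\[
z_0\neq0\quad\Longleftrightarrow\quad T^{\rho-1}\xi\neq0.
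\]
If $M$ is not cyclic, then $T^{\rho-1}$ kills $X$. If $M$ is cyclic, then $X\simeq(R/T^\rho)^2$ and the kernel of $T^{\rho-1}$ on $X$ is $TX$. Hence $z_0\neq0$ if and only if $\dim_LX/TX=2$ and $\xi\notin TX$. Now apply Lemmas~\ref{lem:square} and~\ref{lem:xi}.
\end{proof}

\section{Diagonal cycles and $p$-adic $L$-functions}\label{sec:cycles}

In this section we recall the arithmetic inputs and deduce from them that a family of diagonal cycles satisfies \eqref{eq:hyp}. The hypotheses of Theorem~A are now in force. Note that $N^-$ has an odd number of prime factors, since otherwise $L(E/K,\chi^2,s)$ would have root number $-1$.

\subsection{The anticyclotomic main conjecture}

\begin{thm}\label{thm:IMC}
There are a non-zero element $\cL\in\Lambda[1/p]$ and a period $\Omega\neq0$ such that
\begin{equation}\label{eq:interpolation}
\cL(\phi)=p^n\alpha_p^{-2n}\,L(E/K,\phi,1)/\Omega
\end{equation}
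for all finite order characters $\phi$ of $\Gamma$ of sufficiently large conductor $p^n$. Moreover,
\[
\length_RX=\ord_T\cL.
\]
\end{thm}

\begin{proof}
Up to an element of $\Gamma$, the function $\cL$ is the square of the theta element of \cite{BD96}. See \cite[Thm.~A]{ChH} for \eqref{eq:interpolation}, and \cite{Vat} for $\cL\neq0$.

The last equality is the main conjecture at the prime $(T)$. One half of it is usually quoted from \cite{BD05}, whose hypotheses are more restrictive than ours. We therefore recall how it follows from the divisibilities of Skinner--Urban and Kato, by the argument of \cite[Thm.~3.30]{SU}.

Let $R_2$ be the Iwasawa algebra of the $\Z_p^2$-extension of $K$, localized at the augmentation ideal. The analogue of $C$ over $R_2$ is perfect with closed fibre $C_0$, so it is represented by a square matrix, in degrees $1$ and $2$. Let $D$ be its determinant. The cokernels of this matrix and of its restrictions to the cyclotomic and anticyclotomic lines are the localized Pontryagin duals of the Selmer groups of $E$ over the three corresponding fields \cite[\S\S8.9--8.10, 9.6]{Nek}. Here the local terms by which the usual definitions of these groups differ vanish by \eqref{eq:local}.

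Let $\cL_2\in R_2$ be the two-variable $p$-adic $L$-function of $E/K$. Up to units, it restricts to $\cL$ on the anticyclotomic line, and to the product of the $p$-adic $L$-functions of $E$ and $E^K$ on the cyclotomic line \cite[\S\S3.4, 12.3]{SU}. We use two results.
\begin{itemize}
\item $\cL_2$ divides $D$, by \cite[Thm.~3.26]{SU} specialized to $f$. The hypotheses are that $E[p]$ is irreducible and ramified at the primes dividing $N^-$, and that $N^-$ is a product of an odd number of distinct primes.
\item On the cyclotomic line, $D$ divides $\cL_2$ by \cite[Thm.~17.4]{Kat}, and $\cL_2\neq0$ by \cite{Roh}. No condition on the Galois image is needed, as $p$ is invertible in $R_2$.
\end{itemize}
Thus $D/\cL_2\in R_2$ restricts to a unit on the cyclotomic line, and so it is a unit of the local ring $R_2$. Restricting to the anticyclotomic line gives the equality.
\end{proof}

\subsection{Two pairs of CM families}\label{subsec:CM}

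Let $c$ denote complex conjugation. In the $\Z_p^2$-extension of $K$, the inertia group at $\ppb$ maps isomorphically onto the cyclotomic quotient. So there is a unique character $\delta:G_\Q\to\Gamma$, factoring through the cyclotomic $\Z_p$-extension, for which $\Psi\delta$ is unramified at $\ppb$. The character $\psi=(\Psi\delta)^{1/2}:G_K\to\Gamma$ is unramified outside $\pp$ and satisfies
\[
\psi/\psi^c=\Psi,\qquad\psi\psi^c=\delta|_{G_K}.
\]

For $\lambda=\chi^{\pm1}\psi^{\pm1}$, the series $\sum\lambda(\mathfrak a)q^{\mathrm N\mathfrak a}$, taken over the ideals prime to $\pp$ and to the conductor of $\chi$, is a primitive Hida family with coefficients in $\Lambda$. Characters are evaluated on ideals through arithmetic Frobenius. The $U_p$-eigenvalue is $\lambda(\ppb)$, and the specializations at finite order characters of $\Gamma$ are classical of weight one.

Over $R$, the Galois representation of this family is $\Ind\lambda$. Indeed $\Ind\chi$ is irreducible, so all stable $R$-lattices are homothetic. At $p$, the ordinary submodule is the line $\lambda$ and the unramified quotient is $\lambda^c$.

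Let $(\bfg,\bfh)$ be the families attached to one of the pairs
\[
\text{(I)}\quad(\lambda,\mu)=(\chi\psi,\chi^{-1}\psi),\qquad\qquad\text{(II)}\quad(\lambda,\mu)=(\chi\psi,\chi\psi^{-1}).
\]
At $T=0$ they specialize to $(g_\alpha,h_{\alpha^{-1}})$ and $(g_\alpha,h_{\beta^{-1}})$, respectively. Let $\VV$ be the self-dual twist of
\[
V\otimes\Ind\lambda\otimes_R\Ind\mu=\bigl(V\otimes\Ind\lambda\mu\bigr)\oplus\bigl(V\otimes\Ind\lambda\mu^c\bigr).
\]
The twist is by $\delta^{-1}$ in case (I), and is trivial in case (II).

The \emph{balanced} submodule $\VV^{\rm bal}$ is the sum of the three $G_{\Q_p}$-submodules obtained by replacing two of the three tensor factors by their ordinary lines. Before twisting it is $(V\otimes\lambda\mu)\oplus(V^+\otimes\Ind\lambda\mu^c)$. Since $\chi^c=\chi^{-1}$, we obtain
\begin{align}
\text{(I)}\quad\VV&=W\oplus(V\otimes\Ind\chi^2),&\VV^{\rm bal}&=(V\otimes\Psi)\oplus(V^+\otimes\Ind\chi^2),\label{eq:I}\\
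\text{(II)}\quad\VV&=(V\otimes\Ind\chi^2)\oplus W,&\VV^{\rm bal}&=(V\otimes\chi^2)\oplus W^+.\label{eq:II}
\end{align}

\subsection{The triple product $p$-adic $L$-function}

In case (I), let $\Theta\in\Lambda$ be Hsieh's $f$-dominant triple product $p$-adic $L$-function, specialized to $(f,\bfg,\bfh)$. The hypotheses of \cite[Thm.~A]{Hsi} hold for the following reasons. The module $E[p]$ is absolutely irreducible and $p$-distinguished, because it is irreducible, odd and ordinary and $p>2$. The product of the tame characters is an even power of the Teichm\"uller character. Finally $N$ is prime to the levels of $g$ and $h$, so the three levels have no common factor and all finite local root numbers are $+1$ \cite{Pra}.

For $\chi$ whose conductor is a power of a split prime, the next lemma also follows from the factorization in \cite[Prop.~8.1]{Hsi}.

\begin{lem}\label{lem:theta}
We have $2\ord_T\Theta=\ord_T\cL$.
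\end{lem}

\begin{proof}
Let $\phi$ be a character of $\Gamma$ of large conductor $p^n$, and put $U=\Ind\phi\oplus\Ind\chi^2$. By \eqref{eq:I}, $\VV$ specializes at $\phi$ to $V\otimes U$. This is a classical point of weights $(2,1,1)$, where Hsieh's interpolation formula \cite[Thm.~A and \S7]{Hsi} reads
\[
\Theta(\phi)^2=A\cdot\frac{L(E/K,\phi,1)\,L(E/K,\chi^2,1)}{\varepsilon_p(V^+\otimes U)\,L_p(V^-\otimes U,0)^2}.
\]
Here $A\neq0$ is independent of $\phi$, and $\varepsilon_p$ and $L_p$ are the local factors of the associated Weil--Deligne representations.

At $p$, the representation $U$ is the sum of $\phi_\pp^{\pm1}$, of conductor $p^n$, and the unramified characters $\chi_\pp^{\pm2}$. Geometric Frobenius acts by $\alpha_p/p$ and $\alpha_p^{-1}$ on the Weil--Deligne representations of $V^+$ and $V^-$. Also $\varepsilon_p(\phi_\pp)\varepsilon_p(\phi_\pp^{-1})=\phi_\pp(-1)p^n=p^n$, as $\phi$ has odd order. Therefore
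\[
\varepsilon_p(V^+\otimes U)=(\alpha_p/p)^{2n}p^n,\qquad L_p(V^-\otimes U,0)^{-1}=(1-\alpha^2/\alpha_p)(1-\beta^2/\alpha_p)\neq0.
\]
Compare with \eqref{eq:interpolation} and recall that $L(E/K,\chi^2,1)\neq0$. We find that $\Theta^2$ agrees with a fixed non-zero constant multiple of $\cL$ at infinitely many $\phi$. By Weierstrass preparation the two are equal.
\end{proof}

\subsection{The reciprocity law}

In either case, the three-variable family of diagonal cycles specializes to a class $\kappa(f,\bfg,\bfh)\in\rH^1(G_\Sigma,\VV)$. Its reduction modulo $T$ is the class in weights $(2,1,1)$ of \S\ref{subsec:setting}.

\begin{thm}[Darmon--Rotger, Bertolini--Seveso--Venerucci]\label{thm:reciprocity}\leavevmode
\begin{itemize}
\item[(a)] The restriction of $\kappa(f,\bfg,\bfh)$ to $G_{\Q_p}$ comes from a class $\kappa_p\in\rH^1(\Q_p,\VV^{\rm bal})$.
\item[(b)] In case {\rm(I)}, let $\kappa_p^-$ be the image of $\kappa_p$ under $\VV^{\rm bal}\to V^-\otimes\Psi$. There is an $R$-linear map $\Log:\rH^1(\Q_p,V^-\otimes\Psi)\to R$ with $\Log(\kappa_p^-)\in R^\times\Theta$, whose reduction modulo $T$ is
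\[
\frac{1-\alpha_p^{-1}}{1-\alpha_p/p}\cdot\exp^*:\rH^1(\Q_p,V^-)\to D_{\rm dR}(V^-)\simeq L.
\]
\end{itemize}
\end{thm}

\begin{proof}
See \cite[\S\S4--5]{DR22} or, for $p\geq5$, \cite[Cor.~8.2, Prop.~7.3 and Thm.~A]{BSV}. For the one-variable construction of the class in case (I), see \cite[Cor.~2.3 and Thm.~5.3]{DR17}.

The regulator in these references is defined on the cohomology of the twisted tensor product of $V^-$ with the ordinary lines of $\bfg$ and $\bfh$. Here that module is $V^-\otimes\lambda\mu\delta^{-1}=V^-\otimes\Psi$. The regulator sends $\kappa_p^-$ to the $p$-adic $L$-function attached to the chosen test vectors, which for our choice is $\Theta$ up to a unit of $R$ \cite[\S\S3.6, 7]{Hsi}.
\end{proof}

Let $z$ and $z'$ be the projections of $\kappa(f,\bfg,\bfh)$ to $\rH^1(G_\Sigma,W)$ in cases (I) and (II), respectively.

\begin{prop}\label{prop:classes}
The class $z$ satisfies \eqref{eq:hyp}, and its reduction $z_0$ has $\loc_{\ppb}(z_0)=0$. The class $z'$ is zero.
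\end{prop}

\begin{proof}
By Theorem~\ref{thm:reciprocity}(a) and \eqref{eq:I}, the class $\loc_p(z)$ has no component in $\rH^1(\Q_p,V\otimes\Psi^{-1})$. Hence $\loc_{\ppb}(z_0)=0$, and $\sing(z)=\kappa_p^-=\theta e$ for some $\theta\in R$.

The map displayed in (b) is an isomorphism: its Euler factor is non-zero, and $\exp^*$ is dual to the exponential of the formal group of $E$. So $\Log(e)$ is a unit, and $\ord_T\theta=\ord_T\Theta$. Lemma~\ref{lem:theta} and Theorem~\ref{thm:IMC} now give \eqref{eq:hyp}.

By (a) and \eqref{eq:II}, the class $\loc_p(z')$ comes from $\rH^1(\Q_p,W^+)$, so $\sing(z')=0$. As $X$ has finite length, Lemma~\ref{lem:square} gives $z'=0$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~A]
Replacing $\chi$ by $\chi^{-1}$ preserves the hypotheses and exchanges $\alpha$ with $\beta$. It is therefore enough to treat $\kappa:=\kappa_{\alpha,\alpha^{-1}}$ and $\kappa_{\alpha,\beta^{-1}}$.

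We have $W/TW=V\oplus V^K$, where $V^K=V_pE^K\otimes L$. Up to non-zero scalars, $\kappa$ and $\kappa_{\alpha,\beta^{-1}}$ are the components in $\rH^1(\Q,V)$ of the reductions of $z$ and $z'$. Thus $\kappa_{\alpha,\beta^{-1}}=0$ by Proposition~\ref{prop:classes}.

After rescaling, write $z_0=\kappa+\kappa^K$ with $\kappa^K\in\rH^1(\Q,V^K)$. Identify $V^K$ with $V$ over $\Q_p$ by means of $\pp$. Then
\[
\loc_\pp(z_0)=\loc_p\kappa+\loc_p\kappa^K,\qquad0=\loc_{\ppb}(z_0)=\loc_p\kappa-\loc_p\kappa^K.
\]
So $\kappa$ is a Selmer class if and only if $z_0$ is. Since $L(E^K,1)\neq0$, we have $\Sel(\Q,V^K)=0$ by \cite[Cor.~14.3]{Kat}, and hence $\Sel(K,V)=\Sel(\Q,V)$. When $z_0$ is a Selmer class it follows that $\kappa^K=0$, so that
\begin{equation}\label{eq:strict}
z_0=\kappa\qquad\text{and}\qquad\loc_p\kappa=0.
\end{equation}
Condition (i) therefore says that $z_0$ is a non-zero element of $\Sel(K,V)$. By Propositions~\ref{prop:classes} and~\ref{prop:criterion}, this is equivalent to (iii).

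By Lemma~\ref{lem:square}, the dimension of $\Sel(\Q,V)=\Sel(K,V)$ is even. The subspace $\Sel_{\rm str}(\Q,V)$ has codimension at most one in it, so (ii) and (iii) are equivalent. Finally, when the three conditions hold, \eqref{eq:strict} shows that $\kappa$ is a non-zero element of the line $\Sel_{\rm str}(\Q,V)$.
\end{proof}

\end{document}
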